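# Exact ground states and instability of crystalline spin textures in dipolar spinor condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all mean-field ground states of a homogeneous quasi-two-dimensional spin-1 ferromagnetic condensate with Larmor-averaged dipolar interactions and an in-plane field. A sharp lower bound on the Gross-Pitaevskii energy shows that every ground state is a uniform longitudinal ferromagnet, a transverse helix, or a polar state. This holds for any dipolar strength, thickness, and quadratic Zeeman shift at which the gas is stable against collapse. For the low-energy theory in the easy-axis regime, we obtain the exact infimum of the energy in every spin group class and show that no crystal attains it. Above an explicit anisotropy, no periodic texture with free lattice constants is even metastable.

## I. Introduction

Spinor condensates combine superfluidity with magnetic order that can be imaged in situ. In thin clouds of spin-1 $^{87}$Rb, the Berkeley group saw the magnetization form short-period patterns suggestive of a crystal [1, 2]. Later measurements over longer times found that spin domains coarsen [3]. These observations raise the question of which textures the dipolar interaction favors in equilibrium.

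Theoretical studies have given three different answers. Kjäll, Essin, and Moore used trial states and Monte Carlo simulation to obtain longitudinal, helical, and polar phases [4]. Kawaguchi *et al.* also found a helix at large quadratic Zeeman shift [5]. Zhang and Ho, working numerically in a trap, found a uniaxial spin density wave instead [6]. Cherng and Demler classified textures of the low-energy theory by spin groups, minimized the energy numerically in eleven classes, and proposed a crystal of skyrmions and anti-skyrmions as a possible ground state [7, 8]. Helices have also been found numerically in elongated dipolar gases [9, 10]. Such calculations bound the ground state energy from above, so they cannot exclude a texture that was not tried.

In this paper, we prove a matching lower bound for the homogeneous layer. We work with the full spin-1 functional, which allows density modulations, partial polarization, vortices, and unit cells of any size and shape. The three phases of Ref. [4] turn out to be the only ones, and we obtain their boundaries without assuming a weak dipolar interaction.

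For spins of fixed length, bounds of this kind follow from the method of Luttinger and Tisza [11]. That method does not apply directly to a condensate, because the kinetic energy is quadratic in the wavefunction while the dipolar energy is quartic. We overcome this with a real vector field that acts as a square root of the magnetization. Both energies can be bounded through this field, and the problem reduces to an inequality in two real variables.

We then return to the low-energy theory of Ref. [7]. We solve its minimization problem in all symmetry classes at once, and we construct a deformation that destabilizes every crystal. Both results apply at the experimental parameters.

## II. Hamiltonian

We write the spinor in Cartesian components, $\psi\in\mathbb C^3$. The density is $\rho=|\psi|^2$ and the magnetization is $f=-i\psi^*\times\psi$. The field direction $\hat B$ lies in the plane, and $\parallel,\perp$ denote components along and perpendicular to it. Thus $\psi_\parallel$ is the $m=0$ amplitude.

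We allow any locally $H^1$ wavefunction that is periodic on some lattice, up to a global phase and a spin rotation about $\hat B$. Brackets denote the cell average. Fourier coefficients are normalized so that $\langle|f|^2\rangle=\sum_k|f_k|^2$. Transverse vectors may be treated as complex numbers, whose wavevectors lie on a shifted reciprocal lattice if the spin rotation is non-trivial.

The Larmor-averaged grand potential per unit area [4, 5] is

$$
\begin{aligned}
\Omega[\psi]={}&\big\langle \varepsilon|\nabla\psi|^2+Q(\rho-|\psi_\parallel|^2)-\mu\rho+U\rho^2-K|f|^2\big\rangle\\
&+\gamma\sum_k[1-h(k)]\,|f_{\perp k}|^2+2\gamma\sum_k h(k)\,|f_{\parallel k}|^2 .
\end{aligned}\tag{1}
$$

Here $\varepsilon=\hbar^2/2m$, $Q$ is the quadratic Zeeman shift, and

$$U=c_0/2,\qquad K=-c_1/2+2\pi c_{dd}/3,\qquad \gamma=\pi c_{dd}>0 .$$

The contact couplings $c_0,c_1$ and the dipolar coupling $c_{dd}$ are the three-dimensional ones divided by $\sqrt{4\pi d^2}$, where $d$ is the rms width of the Gaussian density profile. The kernel is

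$$
h(k)=(\hat k\cdot\hat B)^2\,w(k^2),\qquad
w(u)=\int d\nu\,\frac{u}{u+\sigma^2},\qquad
d\nu=\frac{d}{\sqrt\pi}e^{-d^2\sigma^2}\,d\sigma .\tag{2}
$$

The measure $\nu$ has total weight one. Hence $w$ is increasing and strictly concave, with $w(0)=0$, $w<1$, and $w'(0^+)=\infty$. The equivalent form $w(k^2)=2kd\int_0^\infty e^{-t^2-2tkd}dt$ [5] contains an integral that decreases with $k$, which gives

$$0\le k\cdot\nabla_k h\le h\le\sqrt\pi\,d\,|k| .\tag{3}$$

Our only assumptions on the parameters are

$$U>K>0,\qquad \mu>0 .\tag{4}$$

For $U<K$ the energy is unbounded below. For $K\le0$ all terms containing $f$ are non-negative and a uniform unmagnetized state is optimal, as noted in Ref. [4].

The low-energy theory of Refs. [7, 8] describes a gas of fixed density $\rho$ with $f=\rho\,n$ and $|n|=1$. Write $z=n_\parallel$ and $r=|n_\perp|$, and define $(F,G)_h=\mathrm{Re}\sum_kh(k)F_k^*\cdot G_k$. The energy per particle, measured from the uniform state $n=\hat B$, is

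$$
\begin{aligned}
E[n]&=T+\kappa\langle r^2\rangle-\Gamma(n_\perp,n_\perp)_h+2\Gamma(z,z)_h,\\
T&=A\langle|\nabla n|^2+2v^2\rangle .
\end{aligned}\tag{5}
$$

Here $A=\varepsilon/2$, $\Gamma=\gamma\rho$, and $\kappa=\Gamma-Q/2$. In the notation of Ref. [7], $\Gamma=3\tilde g_d/2$.

The superflow $v$ is the periodic field of least norm whose curl is the skyrmion density $q=n\cdot\partial_1n\times\partial_2n$, normalized to $4\pi$ per skyrmion. It exists only for neutral textures, $\langle q\rangle=0$. In Eq. (5) we always take $n$ to be smooth, periodic, and neutral.

## III. Candidate spin textures

We first collect the states that will saturate our bound. They are known from Refs. [4, 5].

The *longitudinal ferromagnet* is a constant spinor with $f=\pm\rho\hat B$. At its optimal density,

$$\Omega_\parallel=-\frac{(\mu-Q)_+^2}{4(U-K)},\qquad x_+=\max(x,0).$$

The *polar state* is $\psi=\sqrt{\rho_P}\,\hat B$, with $\rho_P=\mu/2U$ and $\Omega_P=-\mu^2/4U$.

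The *helix* is

$$\psi=a\hat B+ib\,\big[\hat e\cos(\sqrt u\,x_\parallel)\pm(\hat B\times\hat e)\sin(\sqrt u\,x_\parallel)\big],\tag{6}$$

where $\hat e\perp\hat B$ is a unit vector and $a,b\ge0$. Its density is $\rho=a^2+b^2$ and its grand potential is

$$
\begin{aligned}
W(a,b,u)&=p\,b^2-\mu\rho+U\rho^2-4J(u)\,a^2b^2,\\
p&=Q+\varepsilon u,\qquad J(u)=K-\gamma[1-w(u)] .
\end{aligned}\tag{7}
$$

For $Q\ge0$ let $\Omega_\perp=\min W$. This minimum includes the polar state as the case $b=0$.

Take $Q>0$ and fix $u$. If $J\le0$ the polar state minimizes $W$. If $J>0$, then $W$ is a strictly convex quadratic function of $(a^2,b^2)$. Its minimum is again the polar state when $p\ge4\rho_PJ$. When $p\le4\rho_PJ$ it is the stationary point

$$
\rho=\frac{\mu-p/2}{2(U-J)},\qquad a^2-b^2=\frac{p}{4J},\qquad
W=-\frac{(\mu-p/2)^2}{4(U-J)}-\frac{p^2}{16J}.\tag{8}
$$

A helix therefore beats the polar state exactly when $Q<Q_P$, where

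$$Q_P=\max_{u\ge0}\,[4\rho_PJ(u)-\varepsilon u].\tag{9}$$

For $0<Q\le Q_P$, let $u_0$ minimize the value of $W$ in Eq. (8) over the compact set where $p\le4\rho_PJ$. Let $a_0>b_0\ge0$ be the corresponding amplitudes. We have $b_0=0$ only at $Q=Q_P$.

In either case $u_0$ maximizes $4a_0^2J(u)-\varepsilon u$. Since $w'(0^+)=\infty$, this implies $u_0>0$ and

$$\varepsilon=4\gamma a_0^2\,w'(u_0).\tag{10}$$

## IV. Energy bounds

We now bound the energy of an arbitrary wavefunction. In this section $0<Q\le Q_P$, and we abbreviate

$$w_0=w(u_0),\qquad w_0'=w'(u_0),\qquad \Lambda=\gamma(1-w_0)=K-J(u_0).$$

First consider the kinetic energy. After extracting a phase so that $\psi\cdot\psi\ge0$, any spinor takes the standard form

$$\psi=e^{i\vartheta}(a\,e_1+ib\,e_2),\qquad a\ge b\ge0,\tag{11}$$

where $e_1,e_2,e_3$ is a right-handed orthonormal frame. Define $X=b\,e_3$. Then

$$\rho=a^2+|X|^2,\qquad f=2aX .$$

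The pair $(a,X)$ is determined by $\rho$ and $f$, even where the frame is not unique. Appendix A shows that the map $\psi\mapsto(a,X)$ does not increase distances. Consequently, almost everywhere,

$$|\nabla\psi|^2\ge|\nabla a|^2+|\nabla X|^2 .\tag{12}$$

This refines the familiar inequality $|\nabla\psi|\ge|\nabla\sqrt\rho|$. A different kinetic energy reduction, based on the moduli of the Zeeman components, was used by Lin and Chern for condensates without dipolar interactions [12]. Equation (12) retains the direction of the magnetization, which the dipolar term requires.

Next consider the Zeeman energy. Set $s=f_\parallel^2/|f|^2$, with $s=0$ where $f=0$. Then $|X_\perp|^2=(1-s)b^2$. Since $b\le a$, Eq. (11) gives $|\psi_\parallel|^2\le(1-s)a^2$, or

$$\rho-|\psi_\parallel|^2\ge(1-s)b^2+s\rho .\tag{13}$$

Finally consider the dipolar energy. We use a trial potential, as in Brown's variational principle of magnetostatics [13]. For any complex $F,Y$, expand

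$$\int d\nu\;\sigma^2(u+\sigma^2)\left|\frac{F}{u+\sigma^2}-\frac{Y}{u_0+\sigma^2}\right|^2\ge0 .$$

Using $1-w(u)=\int d\nu\,\sigma^2/(u+\sigma^2)$ and $w'(u)=\int d\nu\,\sigma^2/(u+\sigma^2)^2$, we obtain

$$[1-w(u)]\,|F|^2\ge(1-w_0)\big(|F|^2-|F-Y|^2\big)-w_0'(u-u_0)|Y|^2 .$$

Now take $u=k^2$, $F=f_{\perp k}$, and $Y=2a_0X_{\perp k}$. Summing over $k$, with $h\le w$ and Eq. (10), gives

$$
\gamma\sum_k(1-h)|f_{\perp k}|^2\ge
\Big\langle\big[4\Lambda a^2-4\Lambda(a-a_0)^2+\varepsilon u_0\big]|X_\perp|^2-\varepsilon|\nabla X_\perp|^2\Big\rangle .\tag{14}
$$

We insert Eqs. (13) and (14) into Eq. (1) and drop the non-negative longitudinal dipolar term. The result is

$$\Omega[\psi]\ge\varepsilon\big\langle|\nabla\psi|^2-|\nabla X_\perp|^2\big\rangle+\big\langle(1-s)V_\perp+sV_\parallel\big\rangle,\tag{15}$$

where

$$
\begin{aligned}
V_\perp&=W(a,b,u_0)-4\Lambda(a-a_0)^2b^2,\\
V_\parallel&=(Q-\mu)\rho+(U-K)\rho^2+K(a^2-b^2)^2 .
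\end{aligned}
$$

The first average in Eq. (15) is non-negative by Eq. (12). The second is local and linear in $s$, and clearly $V_\parallel\ge\Omega_\parallel$.

It remains to control the negative term in $V_\perp$. Appendix B proves that, whenever $\Omega_\perp\le\Omega_\parallel$,

$$V_\perp(a,b)\ge\Omega_\perp\quad\text{for all }a\ge b\ge0,\tag{16}$$

with equality only at $(a_0,b_0)$. No restriction on $\gamma$ is needed, because a helix that competes with the ferromagnet automatically has small enough $\Lambda$.

## V. Minimal energy spin textures

These bounds determine the ground states throughout the range (4).

**Result 1.** *For $Q\le0$ the only minimizer of Eq. (1) is the longitudinal ferromagnet. For $Q>0$,*

$$\min_\psi\Omega[\psi]=\min(\Omega_\parallel,\Omega_\perp),\tag{17}$$

*where the minimum runs over all lattices and all wavefunctions. Up to a global phase, every minimizer is a longitudinal ferromagnet, the polar state, or a helix of the form (6).*

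For $Q\le0$, Eq. (1) directly gives

$$\Omega\ge\langle(Q-\mu)\rho+(U-K)\rho^2\rangle\ge\Omega_\parallel .$$

Equality requires a constant spinor with $|f|=\rho$ and $f_\perp=0$. For $Q>0$ there are three cases.

*(a) $\Omega_\perp\le\Omega_\parallel$ and $Q\le Q_P$.* Equations (12), (15), and (16) give

$$\Omega[\psi]-\Omega_\perp\ge(\Omega_\parallel-\Omega_\perp)\langle s\rangle+\varepsilon\big\langle|\nabla a|^2+|\nabla X_\parallel|^2\big\rangle\ge0 .\tag{18}$$

The cases of equality are identified in Appendix C.

*(b) $\Omega_\perp\le\Omega_\parallel$ and $Q>Q_P$.* Here $\Omega_\perp=\Omega_P$. We lower $\gamma$ at fixed $K$. This cannot increase $\Omega[\psi]$, and it leaves the energies of the polar and longitudinal states unchanged. Meanwhile $Q_P$ varies continuously and tends to $4\rho_PK$ as $\gamma\to0$. If $Q<4\rho_PK$, we reach $Q_P=Q$ at a positive $\gamma$. Case (a), with $b_0=0$, then gives both the bound and the minimizers.

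If instead $Q\ge4\rho_PK$, we drop both dipolar terms and use Eq. (13):

$$\Omega\ge\big\langle\varepsilon|\nabla\psi|^2+Qb^2-\mu\rho+U\rho^2-4Ka^2b^2\big\rangle .$$

By the convexity argument of Sec. III, the local terms are minimized only at $a^2=\rho_P$, $b=0$. Equality also requires $\nabla\psi=0$ and equality in Eq. (13), which leaves the polar state.

*(c) $\Omega_\parallel<\Omega_\perp$.* We replace $(Q,\mu)$ by $(Q+t,\mu+t)$. This subtracts $t\langle|\psi_\parallel|^2\rangle$ from $\Omega[\psi]$. It leaves $\Omega_\parallel$ fixed, while $\Omega_\perp$ tends continuously to $-\infty$. At some $t>0$ the two agree, so case (a) or (b) applies. For the original parameters this means

$$\Omega[\psi]\ge\Omega_\parallel+t\langle|\psi_\parallel|^2\rangle .$$

A minimizer must therefore minimize the shifted problem and have $\psi_\parallel=0$. Only the longitudinal ferromagnet does so. This completes the proof.

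The phase diagram follows. Appendix D shows that $\Omega_\parallel=\Omega_\perp$ has exactly one solution $Q_F\ge0$, and that $0<Q_F<\mu$.

| Range of $Q$ | Ground state |
|---|---|
| $Q<Q_F$ | longitudinal ferromagnet |
| $Q_F<Q<Q_P$ | helix, with Eqs. (8) and (10) |
| $Q>Q_F$ and $Q\ge Q_P$ | polar |

The transition at $Q_F$ is first order. At $Q_P$ the helix amplitude vanishes continuously at a non-zero wavevector. Comparing $\Omega_P$ with $\Omega_\parallel$ at $Q=Q_P$ shows that the helical phase exists if and only if

$$Q_P>\mu\big(1-\sqrt{1-K/U}\big).\tag{19}$$

The right side is at most $2\rho_PK$ and the left side exceeds $4\rho_P(K-\gamma)$, so $K\ge2\gamma$ is sufficient. For $^{87}$Rb, $c_{dd}/|c_1|\approx0.09$ and $K\approx2.4\gamma$.

Experiments fix the particle number and prepare zero longitudinal magnetization. Appendix D shows that, for $Q\ge0$, these constraints produce no new phase. Any constrained minimizer is helical or polar. Otherwise the infimum is approached by domains of diverging width and is not attained.

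## VI. Crystalline spin textures

We now turn to the low-energy theory (5). The largest energy that a transverse mode can gain by modulation is

$$\Delta_0=\max_{u\ge0}\,[\Gamma w(u)-Au]\le\Delta\equiv\frac{\pi\Gamma^2d^2}{4A},$$

where the inequality follows from Eq. (3). Applying this mode by mode, as in Ref. [11], gives

$$E[n]\ge(\kappa-\Delta_0)\langle r^2\rangle+A\langle|\nabla z|^2+2v^2\rangle .\tag{20}$$

For $\kappa<\Delta_0$ the minimum is $\kappa-\Delta_0$, attained by the planar helix. For $\kappa>\Delta_0$, the easy-axis regime, it is zero and is attained only by $n=\pm\hat B$.

The symmetry classes of Ref. [7] exclude these uniform states by forcing the net magnetization to vanish. A class is specified by a space group $\mathcal G$ and an orthogonal representation $O$. It consists of the textures with $n(gx)=O(g)n(x)$ for all $g\in\mathcal G$, with the lattice constants left free. We allow any $\mathcal G$, and any $O$ with finite image and $O(g)\hat B=\pm\hat B$. This includes all eleven classes of Ref. [7].

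**Result 2.** *If $\kappa>\Delta_0$, the infimum of $E$ in every non-empty class is exactly zero. It is not attained in any class that forces zero net magnetization.*

The lower bound and the non-attainment follow from Eq. (20). Appendix E constructs textures in each class whose energy tends to zero. Thus all the classes have the same infimum, and none of the eleven has an optimal unit cell of finite size.

A crystal could still be a local minimum. To test this, we combine Derrick's dilation argument [14] with a rotation of each spin toward one pole:

$$n_t=\frac{n_\perp+(z+t+2t^2z)\hat B}{\big|n_\perp+(z+t+2t^2z)\hat B\big|}.\tag{21}$$

To first order in $t$ this is a conformal variation, familiar from the stability theory of harmonic maps [15]. We have chosen the $t^2$ term so that the anisotropy energy has second-order coefficient $-\kappa\langle r^2\rangle$ for every texture.

**Result 3.** *Let $\kappa>17\Delta/3$, and let $n$ be any texture other than $\pm\hat B$. Then either a uniform dilation or contraction lowers $E$ at first order, or*

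$$E[n_t]\le E[n]+E_1t-\big(\kappa-\tfrac{17}{3}\Delta\big)\langle r^2\rangle\,t^2+O(t^3)\tag{22}$$

*for some constant $E_1$. In both cases $n$ is not a local minimum. If $n$ has a spin group symmetry that reverses $n_\parallel$, the energy can also be lowered at fixed longitudinal magnetization, using a larger unit cell.*

The proof is given in Appendix F.

We now evaluate these conditions for the experiment, quoting energies as frequencies. Reference [7] takes $g_dn_{3D}=0.8$ Hz and $Q=1.5$ Hz, and for $^{87}$Rb we have $A=29.1$ Hz $\mu$m$^2$. It does not quote a thickness, so we use $d=1.0\ \mu$m from Ref. [5]. If $g_d$ is identified with the usual dipolar coupling, the value of $\Gamma$ in Ref. [7] is twice that given by Eq. (1). We therefore check both normalizations.

| Normalization | $\Gamma$ (Hz) | $\kappa$ (Hz) | $\Delta$ (Hz) | $17\Delta/3$ (Hz) |
|---|---|---|---|---|
| Ref. [7] | 3.55 | 2.80 | 0.34 | 1.93 |
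| Eq. (1) | 1.78 | 1.03 | 0.085 | 0.48 |

Both results apply in either normalization. Since $\Delta\propto d^2$, Result 2 continues to apply up to at least $d=2.8\ \mu$m, and Result 3 up to at least $d=1.2\ \mu$m.

## VII. Discussion

Every ground state of Eq. (1) has uniform density and uniform $|f|$, and none carries skyrmion density. Result 1 therefore rules out skyrmion crystals, vortex lattices, checkerboards, and uniaxial spin density waves as ground states of the homogeneous layer. It proves that the list of phases found in Ref. [4] is complete. The calculation of Ref. [6] includes a trap, which our result does not cover.

The group-theoretical classification of Ref. [7] is unaffected. At the parameters above, however, its crystals are neither the minima of their classes nor local minima among all textures. The deformation (21) breaks the symmetries that reverse $n_\parallel$, so a search within one class cannot detect it.

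Result 3 concerns the low-energy theory with lattice constants free to relax. It does not exclude domains held in place by a finite box [4], or long-lived transients [5, 6]. We do not claim that the constant $17/3$ is optimal. Some threshold is necessary, since the helix is the ground state for $\kappa<\Delta_0$.

The only periodic ground state has a long pitch. Equations (3) and (10) give $\sqrt{u_0}\le2\sqrt\pi\,\gamma\rho d/\varepsilon$. With $\gamma\rho=1.78$ Hz and $d=1.0\ \mu$m, the pitch exceeds $57\ \mu$m, whereas the observed patterns had a period near $10\ \mu$m [1, 2]. Those patterns are therefore not ground states of Eq. (1). Their explanation must involve dynamics, or effects that this model omits, such as the trap, fluctuations, or corrections to Larmor averaging.

## Appendix A: Distances between spinors

Let $\psi,\psi'$ have the form (11), and set $m=e_1+ie_2$. Then

$$\psi=e^{i\vartheta}\big[(a-b)e_1+b\,m\big],$$

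with both coefficients non-negative, and likewise for $\psi'$. The three overlaps $|e_1\cdot e_1'|$, $|e_1\cdot m'|$, and $|m^*\cdot e_1'|$ are at most one.

The fourth overlap is $|m^*\cdot m'|=1+e_3\cdot e_3'$. To see this, note that rotating a frame about its third axis only changes the phase of $m$. We may therefore take $e_1=e_1'$ along a line common to the two planes. Then $m^*\cdot m'=1+e_2\cdot e_2'=1+e_3\cdot e_3'$.

The triangle inequality now gives

$$
\begin{aligned}
|\psi^*\cdot\psi'|&\le(a-b)(a'-b')+(a-b)b'+b(a'-b')+bb'(1+e_3\cdot e_3')\\
&=aa'+X\cdot X' .
\end{aligned}
$$

Since $|\psi|^2=a^2+|X|^2$, it follows that

$$|\psi-\psi'|^2\ge(a-a')^2+|X-X'|^2 .$$

Applied to difference quotients, this shows that $a$ and $X$ are locally $H^1$ and satisfy Eq. (12). No smooth choice of phase or frame is required, so vortices are included.

## Appendix B: The local energy

Here we prove Eq. (16). Write $J=J(u_0)$ and $p=Q+\varepsilon u_0$. By construction $0<p\le2J\mu/U$, so $0<J<K$.

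The first step is to show that $\Omega_\perp\le\Omega_\parallel$ implies

$$\Lambda<4J(1-J/U).\tag{B1}$$

If $2J\ge U$, this follows from $\Lambda=K-J<U-J\le2J(1-J/U)$.

If $2J<U$, then $Q\le p<\mu$. Equation (8) and $\Omega_\perp\le\Omega_\parallel$ give

$$\frac{1}{4(U-K)}\le\frac{1}{(\mu-p)^2}\left[\frac{(\mu-p/2)^2}{4(U-J)}+\frac{p^2}{16J}\right].$$

At fixed $J$ the right side increases with $p$ on $[0,\mu)$. At $p=2J\mu/U$ it equals $1/[4U(1-2J/U)^2]$. Hence $U(1-2J/U)^2\le U-K$, that is, $K\le4J(1-J/U)$. Since $\Lambda<K$, Eq. (B1) follows.

For the second step, set $\xi=a^2-a_0^2$ and $\eta=b^2-b_0^2$. Because Eq. (8) is a stationary point,

$$
\begin{aligned}
W(a,b,u_0)-\Omega_\perp&=U(\xi+\eta)^2-4J\xi\eta\\
&=U(\xi+\eta-2J\xi/U)^2+4J(1-J/U)\xi^2\\
&=(U-J)(\xi+\eta)^2+J(\xi-\eta)^2 .
\end{aligned}
$$

Suppose $b\le a_0$. Then $2b\le a+a_0$, so $4(a-a_0)^2b^2\le\xi^2$. The second line above gives

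$$V_\perp-\Omega_\perp\ge U(\xi+\eta-2J\xi/U)^2+[4J(1-J/U)-\Lambda]\,\xi^2 .$$

Suppose instead $b\ge a_0$. Then $a\ge a_0$, and $0\le2b(a-a_0)\le\xi+\eta$ because

$$\xi+\eta-2b(a-a_0)=(a-b)^2+2a_0(b-a_0)+a_0^2-b_0^2\ge0 .$$

The third line above, with $J+\Lambda=K$, gives

$$V_\perp-\Omega_\perp\ge(U-K)(\xi+\eta)^2+J(\xi-\eta)^2 .$$

Both quadratic forms are positive definite. This proves Eq. (16) and its case of equality.

## Appendix C: Uniqueness of the ground states

Suppose $\Omega[\psi]=\Omega_\perp$ in case (a) of Sec. V. Every inequality used in Sec. IV is then saturated, and Eq. (18) shows that $X_\parallel$ is constant.

Where $s<1$, Eq. (16) requires $(a,b)=(a_0,b_0)$, so $a>b$. Where $s>0$, we need $V_\parallel=\Omega_\parallel=\Omega_\perp<0$, so $a=b>0$. These conditions are incompatible, so $s$ takes only the values $0$ and $1$. The constant $X_\parallel$ vanishes where $s=0$ and is non-zero where $s=1$. Hence $s$ is constant.

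If $s=1$, then $X_\perp=0$. The first average in Eq. (15) forces $\nabla\psi=0$, which gives the longitudinal ferromagnet.

If $s=0$, equality in Eq. (13) gives $|\psi_\parallel|=a_0$, so $e_1=\pm\hat B$. When $b_0=0$ we again have $\nabla\psi=0$, which gives the polar state.

When $s=0$ and $b_0>0$, we have $f_\perp=2a_0X_\perp$. The difference between the two sides of Eq. (14) is then

$$\gamma\sum_k\big[w_0+w_0'(k^2-u_0)-h(k)\big]\,|f_{\perp k}|^2 .$$

By Eq. (2) and strict concavity, the bracket is positive except at $k=\pm\sqrt{u_0}\,\hat B$. As a complex number, therefore,

$$f_\perp=\alpha\, e^{i\sqrt{u_0}x_\parallel}+\beta\, e^{-i\sqrt{u_0}x_\parallel}.$$

Since $|f_\perp|=2a_0b_0$ is constant, $\alpha\beta=0$.

Thus $\psi$ is the helix (6) multiplied by the phase factor $\psi_\parallel/a_0$, which is locally $H^1$. The first average in Eq. (15) equals $\rho\langle|\nabla(\psi_\parallel/a_0)|^2\rangle$, so this factor is constant. The argument also shows that $a_0,b_0,u_0$ are unique in the helical phase.

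## Appendix D: Phase boundary and conserved quantities

We first show that $Q_F$ is unique. For $Q\ge0$, put $b^2=\beta\rho$ in Eq. (7) and minimize over $\rho$. This gives

$$\sqrt{-\Omega_\perp}=\max_{u\ge0,\;0\le\beta\le1/2}\;\frac{[\mu-(Q+\varepsilon u)\beta]_+}{2\sqrt{U-4J(u)\beta(1-\beta)}} .$$

As a function of $Q$, this has Lipschitz constant at most $1/(4\sqrt{U-K})$. On $[0,\mu]$, the function $\sqrt{-\Omega_\parallel}$ decreases at twice that rate. Their difference is therefore strictly monotonic. Since $\Omega_\parallel<\Omega_\perp$ at $Q=0$ and $\Omega_\parallel=0>\Omega_\perp$ for $Q\ge\mu$, there is exactly one crossing.

Now fix $Q\ge0$, and impose $\langle\rho\rangle=\bar\rho>0$ and $\langle f_\parallel\rangle=0$. Let $\Omega_0(\mu)$ be the unconstrained minimum. The energy $\Omega+\mu\langle\rho\rangle$ does not depend on $\mu$, so it is at least

$$e(\bar\rho)=\max_{\mu>0}\,[\Omega_0(\mu)+\mu\bar\rho].$$

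The maximum is attained because $-\mu^2/[4(U-K)]\le\Omega_0\le-\mu^2/4U$.

Locally in $\mu$, the function $\Omega_0$ is a minimum of affine functions over a compact set of candidates. Its one-sided derivatives are therefore minus the largest and smallest ground state densities. At the maximizing $\mu$, it follows that $\bar\rho$ is a weighted average of the densities of ground states $\psi^{(j)}$. We split any ferromagnetic weight equally between $\pm\hat B$.

To approach $e(\bar\rho)$, take

$$\psi_L=\sum_j\chi_j(x_\perp/L)\,\psi^{(j)},$$

where $x_\perp$ is the in-plane coordinate perpendicular to $\hat B$. The $\chi_j$ are smooth periodic cutoffs with disjoint supports and $0\le\chi_j\le1$. The two ferromagnetic cutoffs are translates of each other, so $\langle f_\parallel\rangle=0$.

As $L\to\infty$, derivatives of the cutoffs drop out. The Fourier weight of each piece concentrates at the wavevectors of $f^{(j)}$, where $h$ is continuous. The energy therefore converges to the average obtained by treating the cutoffs as locally constant.

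Finally, let the cutoffs tend to indicator functions with the required weights, and restore $\bar\rho$ by an overall factor tending to one. The constrained infimum is thus $e(\bar\rho)$. Any state attaining it also minimizes $\Omega$ at the chosen $\mu$, and so is helical or polar by Result 1.

## Appendix E: Textures within a symmetry class

Let $n$ belong to the class, and write $O(g)\hat B=\tau_g\hat B$ with $\tau_g=\pm1$. Choose a point $x_0$ that is fixed only by the identity, and set

$$\zeta(x)=\sum_{g\in\mathcal G}\tau_g\,e^{-|x-gx_0|^2/\ell^2}.$$

This function is periodic and real analytic, and it obeys $\zeta(gx)=\tau_g\zeta(x)$. For small $\ell$ we have $\zeta(x_0)>0$, so its zero set has measure zero.

Away from that zero set, the sets $\{z+\delta\zeta=0\}$ for different $\delta$ are disjoint. Only countably many can have positive measure. We can therefore choose $\delta$ with $|\delta\zeta|<1$ everywhere and $z+\delta\zeta\ne0$ almost everywhere.

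For $\lambda\ge1$ define

$$n^{(\lambda)}=\frac{n_\perp+\lambda(z+\delta\zeta)\hat B}{\big|n_\perp+\lambda(z+\delta\zeta)\hat B\big|}.$$

The denominator never vanishes, since $|z|=1$ wherever $n_\perp=0$. This texture is smooth and has the required symmetry. It is homotopic to $n$ and hence neutral. As $\lambda\to\infty$, dominated convergence gives $\langle|n^{(\lambda)}_\perp|^2\rangle\to0$.

Now dilate it by a factor $L$. Both terms of $T$ scale as $L^{-2}$, and $h(k)$ becomes $h(k/L)\to0$. The energy tends to $\kappa\langle|n^{(\lambda)}_\perp|^2\rangle$. Taking $L\to\infty$ and then $\lambda\to\infty$ proves Result 2.

## Appendix F: Second variation of the energy

Let $\tilde h=k\cdot\nabla_kh$. For the dilation $n(x/L)$,

$$\left.\frac{dE}{dL}\right|_{L=1}=-2T+\Gamma(n_\perp,n_\perp)_{\tilde h}-2\Gamma(z,z)_{\tilde h}.$$

If this is non-zero, the first alternative of Result 3 holds. Otherwise, since $\tilde h\ge0$,

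$$0\le\Gamma(n_\perp,n_\perp)_{\tilde h}-2T.\tag{F1}$$

Let $\theta,\varphi$ be the polar angles of $n$ about $\hat B$. Set $y=z^2$, $D_\theta=|\nabla\theta|^2$, and $D_\varphi=r^2|\nabla\varphi|^2$. On the set $r=0$ we have $\nabla n=0$ almost everywhere, and we set $D_\theta=D_\varphi=0$ there. Then

$$
\begin{aligned}
|\nabla n|^2&=D_\theta+D_\varphi,&\qquad |\nabla n_\perp|^2&=yD_\theta+D_\varphi,\\
|\nabla z|^2&=(1-y)D_\theta,&\qquad |\nabla r^2|^2&=4y(1-y)D_\theta .
\end{aligned}
$$

The deformation (21) leaves $\varphi$ unchanged. Through order $t^2$,

$$
\begin{aligned}
z_t&=z+tr^2+\tfrac12t^2zr^2,\\
n_{t\perp}&=\big[1-tz-\tfrac12t^2(1+y)\big]n_\perp,\\
r_t^2&=(1-2tz-t^2)\,r^2,\\
(\partial\theta_t/\partial\theta)^2&=(\partial z_t/\partial z)^2\,r^2/r_t^2=1-2tz+t^2(2-3y).
\end{aligned}
$$

To treat the superflow, note that $q=-\mathrm{curl}(z\nabla\varphi)$ away from the poles. The current $j=r^2\nabla\varphi$ is smooth everywhere, and $(z_t-z)/r^2$ is a smooth function of $z$. The periodic field

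$$v_t=v-(z_t-z)\nabla\varphi=v-(t+\tfrac12t^2z)\,j+O(t^3)$$

therefore has curl equal to the skyrmion density of $n_t$. Using it in place of the field of least norm gives an upper bound that is exact at $t=0$:

$$E[n_t]\le E[n]+E_1t+E_2t^2+O(t^3).$$

The contribution of $T$ to $E_2$ is

$$A\big\langle(2-3y)D_\theta+(2r^2-1)D_\varphi-2z\,v\cdot j\big\rangle\le A\big\langle(2-3y)D_\theta+D_\varphi+v^2\big\rangle,$$

where we used $|j|^2=r^2D_\varphi$ and $2|z\,v\cdot j|\le yD_\varphi+r^2v^2$. The anisotropy contributes $-\kappa\langle r^2\rangle$. The dipolar terms contribute

$$-\Gamma(zn_\perp,zn_\perp)_h+\Gamma\big((1+y)n_\perp,n_\perp\big)_h+2\Gamma(r^2,r^2)_h+2\Gamma(zr^2,z)_h .$$

We drop the first dipolar term, which is non-positive, and add three times the right side of Eq. (F1). By Eq. (3) and the Cauchy-Schwarz inequality, for either kernel and any $\alpha>0$,

$$\Gamma|(F,G)|\le2\sqrt{A\Delta\,\langle|F|^2\rangle\langle|\nabla G|^2\rangle}\le\frac{\Delta}{\alpha}\langle|F|^2\rangle+\alpha A\langle|\nabla G|^2\rangle .$$

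The four remaining non-local terms are then bounded as follows.

| Term | $\alpha$ | Coefficient of $\Delta r^2$ | Coefficient of $A$ |
|---|---|---|---|
| $\Gamma((1+y)n_\perp,n_\perp)_h$ | 2 | $(1+y)^2/2$ | $2(yD_\theta+D_\varphi)$ |
| $3\Gamma(n_\perp,n_\perp)_{\tilde h}$ | 1 | $3$ | $3(yD_\theta+D_\varphi)$ |
| $2\Gamma(r^2,r^2)_h$ | 1 | $2(1-y)$ | $8y(1-y)D_\theta$ |
| $2\Gamma(zr^2,z)_h$ | 1 | $2y(1-y)$ | $2(1-y)D_\theta$ |

Adding these to the local contributions, together with the term $-6T$ from Eq. (F1), gives

$$E_2\le\Big\langle\big[-\kappa+\Delta\big(\tfrac{11}{2}+y-\tfrac32y^2\big)\big]r^2\Big\rangle-A\big\langle2(1-2y)^2D_\theta+11v^2\big\rangle .$$

The polynomial $\tfrac{11}{2}+y-\tfrac32y^2$ has maximum $17/3$, at $y=1/3$. This proves Eq. (22). A small $t$ with $E_1t\le0$ then lowers the energy.

It remains to conserve the longitudinal magnetization. Dilations already do so. For the second alternative, suppose a symmetry reverses $n_\parallel$, so that $\langle zr^2\rangle=0$. Replace $t$ in Eq. (21) by $t\chi(x)$, where

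$$\chi=\sqrt2\cos(k_1\cdot x/N),$$

$k_1$ is a primitive reciprocal lattice vector, and $N\ge3$ is an integer. The formula $v_t=v-(z_t-z)\nabla\varphi$ remains valid.

Terms linear in $t$ now average to zero. As $N\to\infty$ the coefficient of $t^2$ tends to $E_2$, because $\chi^2$ averages to one, $\nabla\chi\to0$, and $h$ is bounded and continuous. Fix $N$ large enough that this coefficient is negative.

The magnetization changes by $\tfrac12t^2\langle zr^2\rangle+O(t^3)=O(t^3)$. Since $\langle r^2\rangle>0$, a further uniform deformation (21) with a parameter of order $t^3$ restores it exactly. This costs only $O(t^3)$ in energy, which completes the proof of Result 3.

## References

[1] M. Vengalattore, S. R. Leslie, J. Guzman, and D. M. Stamper-Kurn, Phys. Rev. Lett. **100**, 170403 (2008).

[2] M. Vengalattore, J. Guzman, S. R. Leslie, F. Serwane, and D. M. Stamper-Kurn, arXiv:0901.3800.

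[3] J. Guzman, G.-B. Jo, A. N. Wenz, K. W. Murch, C. K. Thomas, and D. M. Stamper-Kurn, Phys. Rev. A **84**, 063625 (2011).

[4] J. A. Kjäll, A. M. Essin, and J. E. Moore, arXiv:0909.1751.

[5] Y. Kawaguchi, H. Saito, K. Kudo, and M. Ueda, Phys. Rev. A **82**, 043627 (2010).

[6] J. Zhang and T.-L. Ho, arXiv:0908.1593.

[7] R. W. Cherng and E. Demler, *Symmetry analysis of crystalline spin textures in dipolar spinor condensates*, arXiv:1008.2240.

[8] R. W. Cherng and E. Demler, arXiv:1008.2239.

[9] J. A. M. Huhtamäki and P. Kuopanportti, Phys. Rev. A **82**, 053616 (2010).

[10] D. Scheiermann, H. Hiyane, R. Lopes, and L. Santos, arXiv:2612.06086.

[11] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

[12] L. Lin and I-L. Chern, Discrete Contin. Dyn. Syst. Ser. B **19**, 1119 (2014).

[13] W. F. Brown, Jr., *Magnetostatic Principles in Ferromagnetism* (North-Holland, Amsterdam, 1962).

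[14] G. H. Derrick, J. Math. Phys. **5**, 1252 (1964).

[15] P.-F. Leung, *On the stability of harmonic maps*, in *Harmonic Maps*, Lecture Notes in Mathematics Vol. 949 (Springer, Berlin, 1982).
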